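\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
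\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Word maps on unit groups of continuous rings]{Word maps on unit groups of\\ von Neumann's continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group word is surjective on the unit group of every non-discrete irreducible, continuous ring if and only if it is not a proper power. In particular, every unit of such a ring is a single commutator, and every non-trivial word has width at most two. The proof turns approximation by algebraic elements into an exact normal form for purely transcendental units, analogous to Alpern's multiple Rokhlin tower theorem. We obtain the same characterisation of surjective words for ergodic full groups and for the automorphism group of the Lebesgue space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

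Let $F$ be the free group on a finite set $\Sigma$. A word $w\in F$ defines, for each group $G$, a \emph{word map} $G^{\Sigma}\to G$, whose image we denote by $w(G)$. Ore's conjecture, proved in~\cite{LOST}, says that the commutator word is surjective on all non-abelian finite simple groups. Shalev~\cite{Shalev} conjectured that any word that is not a proper power is surjective on alternating groups of large degree and on finite simple groups of Lie type of large rank. For infinite symmetric groups, the corresponding statement is a theorem of Lyndon~\cite{Lyndon} and Dougherty and Mycielski~\cite{DM}. Here and below, $1$ counts as a proper power.

This paper settles the problem for the general linear groups of continuous dimension, that is, the unit groups $\GL(R)$ of von Neumann's non-discrete irreducible, continuous rings~\cite{vN}. Examples of such rings are the rank completion $\M_{\infty}(K)$ of $\bigcup_{n}\M_{2^{n}}(K)$ over a field $K$ and the ring of operators affiliated with a $\mathrm{II}_{1}$ factor.

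Bernard and Schneider~\cite{BS} proved that every element of $\GL(R)$ is a product of $7$ commutators and, if the centre of $R$ is algebraically closed, of $14$ values of any non-trivial word. Products of conjugacy classes are studied in~\cite{Sch,SchSimple}, and density of word images in classical groups of large rank is established in~\cite{ST}. Recent results on single commutators concern additive commutators in continuous rings~\cite{TW} and unitaries in $\mathrm{II}_{1}$ factors~\cite{WWZ}. To our knowledge, even the commutator width of $\GL(R)$ has remained undetermined.

\begin{mainthm}[Theorems~\ref{thm:main} and~\ref{thm:roots}]\label{thm:A}
For $w\in F$, the following are equivalent.
\begin{enumerate}
\item $w$ is not a proper power.
\item $w(\GL(R))=\GL(R)$ for every non-discrete irreducible, continuous ring $R$.
\item $w(\GL(\M_{\infty}(\C)))=\GL(\M_{\infty}(\C))$.
\end{enumerate}
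\end{mainthm}

A product of two non-trivial words in disjoint sets of letters is never a proper power. Hence we obtain the following bounds, which are optimal.

\begin{maincor}
Let $R$ be a non-discrete irreducible, continuous ring. Every element of $\GL(R)$ is a commutator, and $\GL(R)=w(\GL(R))^{2}$ for every $w\in F\setminus\{1\}$.
\end{maincor}

We start from the method of Schneider~\cite{Sch}. There, a unit is replaced by a nearby algebraic one, which is brought into a normal form and cut into slices. Exact results then come from passing to locally algebraic units, seven of which suffice to express any unit. We use this method to show that every non-trivial word has width at most seven (Corollary~\ref{cor:seven}).

To get from seven to one, we need to remove the approximation error from the slicing. This is our second main result. A unit $g$ is \emph{purely transcendental} if $p(g)$ is invertible for every non-zero polynomial $p$ over the centre.

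\begin{mainthm}[Theorem~\ref{thm:castle}]\label{thm:B}
Let $R$ be a non-discrete irreducible, continuous ring and let $g\in\GL(R)$ be purely transcendental. Let $n_{1},\dots,n_{r}$ be positive integers with greatest common divisor $1$, and let $\beta_{1},\dots,\beta_{r}>0$ satisfy $\sum_{j}n_{j}\beta_{j}=1$. Then there are principal right ideals $B_{j}$ of dimension $\beta_{j}$ such that
\[
R=\bigoplus\nolimits_{j}\bigoplus\nolimits_{0\le i<n_{j}}g^{i}B_{j},\qquad \bigoplus\nolimits_{j}g^{n_{j}}B_{j}=\bigoplus\nolimits_{j}B_{j}.
\]
\end{mainthm}

This is a linear counterpart of Alpern's theorem~\cite{Alpern} on aperiodic transformations. Alpern's argument uses first return times of points, which are not available here. We work with matrices over $R[t]$ instead.

Theorem~\ref{thm:B} reduces $g$ to its return map on $\bigoplus_{j}B_{j}$. For a word $w$ that is not a proper power, we construct a finite $F$-set in which every cycle of $w$ contains a \emph{handle}. Twisting the generators along the handles multiplies the return map of $w$ by a product of seven values of auxiliary words, and so produces every possible return map. The same construction applies in ergodic theory, where the case of the commutator word is due to Ryzhikov~\cite{Ryz85,Ryz93}.

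\begin{mainthm}[Theorem~\ref{thm:full}]\label{thm:C}
Let $(X,\mu)$ be a non-atomic standard probability space. Let $G$ be $\Aut(X,\mu)$ or the full group of an ergodic measure-preserving countable Borel equivalence relation on $X$. Then $w(G)=G$ if and only if $w$ is not a proper power.
\end{mainthm}

Section~\ref{sec:rings} recalls what we need about continuous rings, and Section~\ref{sec:algebraic} treats algebraic units. Theorem~\ref{thm:B} is proved in Section~\ref{sec:castles}, and the handles are built in Section~\ref{sec:handles}. Section~\ref{sec:surjectivity} contains the surjectivity results. Section~\ref{sec:powers} completes the proof of Theorem~\ref{thm:A} by exhibiting a unit without roots.

\section{Continuous rings}\label{sec:rings}

Throughout, $R$ is a non-discrete irreducible, continuous ring with rank function $\rk$. Its centre is a field $K$. We put $V:=R_{R}$, so that $R=\End(V)$. Unless stated otherwise, modules and submodules are finitely generated projective right $R$-modules.

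\begin{remark}\label{rem:basic}
The following facts are standard; see~\cite{vN,Goodearl} and~\cite[Section~3 and Lemma~5.12]{Sch}.
\begin{enumerate}
\item Kernels, images and cokernels of homomorphisms between modules are modules. Every submodule is a direct summand.
\item There is an additive dimension function on modules with $\rk(a)=\dim aV$ for $a\in R$. Modules of equal dimension are isomorphic, and a module has submodules of every smaller dimension. We write $\rk(a)$ for the dimension of the image of any homomorphism $a$.
\item If $0<\dim B\le1$, then $\End(B)$ is a non-discrete irreducible, continuous ring with centre $K$.
\item $R$ and $\GL(R)$ are complete for the metric $\rk(a-b)$. If $(e_{i})$ is a family of pairwise orthogonal idempotents, then summation defines a ring embedding $\prod_{i}e_{i}Re_{i}\to R$.
\end{enumerate}
\end{remark}

From $a^{i}-b^{i}=\sum_{j<i}a^{j}(a-b)b^{i-1-j}$ we get
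\begin{equation}\label{eq:poly}
\rk(f(a)-f(b))\le\deg(f)\rk(a-b)\qquad(a,b\in R,\ f\in K[t]\setminus\{0\}).
\end{equation}

We call $g\in\GL(R)$ \emph{simply matricial} if there is an identification $V=K^{n}\otimes_{K}Y$, for some module $Y$, under which $g=a\otimes1$ with $a\in\GL_{n}(K)$. We use von Neumann's density theorem for algebraic elements~\cite{Halperin} in the following form.

\begin{prop}[{\cite[Proposition~9.6]{BS}, \cite[Proposition~4.6]{Sch}}]\label{prop:dense}
Let $g\in\GL(R)$ and $\delta>0$. There is $m\geq1$ such that, for every positive multiple $n$ of $m$, there are an identification $V=K^{n}\otimes Y$ and $a\in\SL_{n}(K)$ with $\rk(g-a\otimes1)<\delta$.
\end{prop}

An element of $R$ is \emph{locally algebraic} if it has the form $\sum_{i}a_{i}$, where the $e_{i}$ are pairwise orthogonal idempotents and $a_{i}\in e_{i}Re_{i}$ is algebraic over $K$. If this element is a unit, then $\sum_{i}e_{i}=1$ and $a_{i}\in\GL(e_{i}Re_{i})$.

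\begin{thm}[\cite{BS}; see~{\cite[Theorem~5.15]{Sch}}]\label{thm:seven}
Every element of $\GL(R)$ is a product of $7$ locally algebraic elements of $\GL(R)$.
\end{thm}

The telescoping argument in the next lemma goes back to Fack and de la Harpe~\cite{FH}.

\begin{lem}\label{lem:squarezero}
Every element of $R$ is a sum of $21$ elements of square zero.
\end{lem}

\begin{proof}
Off-diagonal blocks have square zero, and
\[
\begin{pmatrix}c&0\\0&-c\end{pmatrix}=\begin{pmatrix}c&-c\\c&-c\end{pmatrix}+\begin{pmatrix}0&c\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\-c&0\end{pmatrix}.
\]
So an element of one corner can be moved to an orthogonal corner of the same rank at the expense of three square-zero elements.

Choose pairwise orthogonal idempotents $e_{n}$ of rank $2^{-n}$ $(n\ge1)$. Given $a\in R$, split it into four blocks along $e_{1}$ and $1-e_{1}$. We find $a_{1}\in e_{1}Re_{1}$ such that $a-a_{1}$ is a sum of five square-zero elements. Given $a_{n}\in e_{n}Re_{n}$, halve $e_{n}$. We find $a_{n+1}\in e_{n+1}Re_{n+1}$ such that $a_{n}-a_{n+1}$ is a sum of eight square-zero elements in the corner of $e_{n}+e_{n+1}$. Now $a_{1}=\sum_{n}(a_{n}-a_{n+1})$. The corners with $n$ odd are pairwise orthogonal, as are those with $n$ even. By Remark~\ref{rem:basic}(4), $a_{1}$ is a sum of $16$ square-zero elements.
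\end{proof}

\section{Algebraic elements}\label{sec:algebraic}

In this section we show that a locally algebraic unit is a value of every non-trivial word. We first separate the algebraic part of a unit from its transcendental part. This belongs to von Neumann's arithmetic of continuous rings (cf.~\cite{Halperin,BS}), and we include a proof of the form we need.

\begin{lem}\label{lem:free}
Let $g\in\GL(R)$ be a root of an irreducible polynomial $p\in K[t]$. Then there is a submodule $B\neq0$ of $V$ such that the map $K[t]/(p)\otimes B\to V$, $f\otimes b\mapsto f(g)b$, is injective.
\end{lem}

\begin{proof}
Put $k:=\deg p$ and choose $\delta<1/(k(k+1))$. Take $g_{0}=a\otimes1$ on $K^{n}\otimes Y$ as in Proposition~\ref{prop:dense}. By~\eqref{eq:poly}, $\ker p(a)$ has $K$-dimension at least $(1-k\delta)n$. Let $U$ be the $K$-span of a basis of $\ker p(a)$ over $K[t]/(p)$. Then $B_{0}:=U\otimes Y$ has dimension at least $1/k-\delta$, and the modules $g_{0}^{i}B_{0}$ $(0\le i<k)$ are independent. The submodule $B$ of $B_{0}$ on which all $(g-g_{0})g_{0}^{i}$ $(0\le i<k)$ vanish has dimension at least $1/k-\delta-k\delta>0$. On $B$ we have $g^{i}=g_{0}^{i}$ for $0\le i<k$.
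\end{proof}

\begin{prop}\label{prop:decomposition}
Let $g\in\GL(R)$. There are pairwise orthogonal idempotents $e_{0},e_{1},\dots$, possibly zero, which commute with $g$ and sum to $1$, such that $g$ is purely transcendental on $e_{0}V$ and simply matricial on $e_{i}V$ for each $i\ge1$.
\end{prop}

\begin{proof}
Take a maximal orthogonal family of non-zero idempotents that commute with $g$ and on whose images $g$ is simply matricial. This family is countable. By passing to the complement of its sum, we see that it suffices to find one such idempotent when $g$ is not purely transcendental.

In that case $\nu:=p(g)$ has non-zero kernel for some irreducible $p\in K[t]$. The numbers
\[
\dim(\ker\nu\cap\nu^{n}V)=\dim\nu^{n}V-\dim\nu^{n+1}V
\]
tend to $0$, and the one for $n=0$ is positive. So, for some $n\ge1$, the module $\nu^{n-1}\ker\nu^{n}=\ker\nu\cap\nu^{n-1}V$ has non-zero image $Z$ in $V/\nu^{n}V$. Apply Lemma~\ref{lem:free} in $\End(Z)$, and lift the resulting submodule of $Z$ through $\nu^{n-1}$ to an isomorphic submodule $B\subseteq\ker\nu^{n}$.

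Put $C:=K[t]/(p^{n})$. The composite $C\otimes B\to V\to V/\nu^{n}V$ is injective on $p^{n-1}C\otimes B$, hence injective. Choose a linear form $\lambda$ on $C$ for which the pairing $\lambda(cc')$ is non-degenerate. Composition with $\lambda\otimes1$ identifies $C$-linear homomorphisms $V/\nu^{n}V\to C\otimes B$ with homomorphisms $V/\nu^{n}V\to B$. Since $\lambda\otimes1$ extends from $C\otimes B$ to $V/\nu^{n}V$, there is a $C$-linear retraction onto $C\otimes B$. Thus $C\otimes B$ has a $g$-invariant complement in $V$.
\end{proof}

Let $X=\{0,1\}^{\mathbb N}$ carry the uniform product measure, and let $\mathcal E$ be the relation of eventual equality. Let $\cW$ be the group of transformations
\[
(x,n)\longmapsto(Tx,n+f(x))
\]
of $X\times\Z$, modulo null sets, where $T$ is in the full group of $\mathcal E$ and $f\colon X\to\Z$ is measurable. The measure of the set of $x$ over which two elements differ is a bi-invariant metric on $\cW$. The subgroup $\cW_{0}:=\bigcup_{k}\Z\wr\Sym(\{0,1\}^{k})$ is dense. It contains the central element $\zeta\colon(x,n)\mapsto(x,n+1)$.

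\begin{lem}\label{lem:central}
Let $G$ be a group with a complete bi-invariant metric, and let $\rho\colon\cW_{0}\to G$ be a Lipschitz homomorphism. Then $\rho(\zeta)\in w(G)$ for every $w\in F\setminus\{1\}$.
\end{lem}

\begin{proof}
As $\rho$ extends to $\cW$, it suffices to show that $\zeta\in w(\cW)$. By the theorems of Magnus and Witt on the lower central series~\cite[Chapter~5]{MKS}, there is $c$ such that the image $z$ of $w$ in $H:=F/\gamma_{c+1}(F)\times\Z$ is central and of infinite order. The group $H/\langle z\rangle$ is infinite and amenable. By the theorems of Ornstein--Weiss~\cite{OW} and Dye~\cite{Dye}, it has an essentially free measure-preserving action on $X$ with orbit relation $\mathcal E$.

Modulo null sets, $\mathcal E$ is generated by the odometer $\theta$. Choose measurably $\nu(\theta x,x)\in H$ carrying $x$ to $\theta x$. Multiplying along the orbits of $\theta$ gives a cocycle $\nu\colon\mathcal E\to H$ with $\nu(y,x)x=y$. By freeness, for $h\in H$ we may write $h=z^{f(h,x)}\nu(hx,x)$. As $z$ is central, $f(hh',x)=f(h,h'x)+f(h',x)$, and $f(z,x)=1$. So $h(x,n):=(hx,n+f(h,x))$ defines a homomorphism $H\to\cW$ sending $z$ to $\zeta$.
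\end{proof}

\begin{prop}\label{prop:algebraic}
If $w\in F\setminus\{1\}$, then $w(\GL(R))$ contains every locally algebraic unit.
\end{prop}

\begin{proof}
An orthogonal sum of values of $w$ in corner rings is a value of $w$, by Remark~\ref{rem:basic}(4). An algebraic unit has no non-zero purely transcendental summand. By Proposition~\ref{prop:decomposition}, we may therefore assume that $g=a\otimes1$ on $K^{n}\otimes Y$.

Halving $Y$ repeatedly gives nested systems of $2^{k}\times2^{k}$ matrix units in $R$ that commute with $g$. Send an element of $\Z\wr\Sym(\{0,1\}^{k})$ to the corresponding monomial matrix, with $g^{j}$ in place of $j\in\Z$. This defines a $1$-Lipschitz homomorphism $\cW_{0}\to\GL(R)$ taking $\zeta$ to $g$. Now apply Lemma~\ref{lem:central}.
\end{proof}

Together with Theorem~\ref{thm:seven}, this gives the following.

\begin{cor}\label{cor:seven}
If $v_{1},\dots,v_{7}$ are non-trivial words, then
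\[
\GL(R)=v_{7}(\GL(R))\cdots v_{1}(\GL(R)).
\]
\end{cor}

\section{Castles}\label{sec:castles}

Here we prove Theorem~\ref{thm:B}. The first step is a Rokhlin lemma with a small remainder. Most of the section is spent on absorbing that remainder.

\begin{definition}
A \emph{castle} for $g\in\GL(R)$ is a finite family of \emph{columns} $(B_{j},n_{j})$, each with a \emph{base} $B_{j}\subseteq V$ and a \emph{height} $n_{j}\ge1$, such that
\[
V=\bigoplus\nolimits_{j}\bigoplus\nolimits_{0\le i<n_{j}}g^{i}B_{j},\qquad\bigoplus\nolimits_{j}g^{n_{j}}B_{j}=\bigoplus\nolimits_{j}B_{j}.
\]
Its \emph{return map} is the automorphism of $\bigoplus_{j}B_{j}$ that agrees with $g^{n_{j}}$ on $B_{j}$.
\end{definition}

The columns and the return map determine $g$ up to conjugacy. We may \emph{split} a column by decomposing its base, and we may merge columns of equal height. We may also \emph{cut} $(B,n+n')$ into $(B,n)$ and $(g^{n}B,n')$. Each operation produces another castle.

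\begin{lem}\label{lem:rokhlin}
Let $g\in\GL(R)$ be purely transcendental, $H\ge1$ and $\epsilon>0$. Then $g$ has a castle with two columns $(B,H)$ and $(Q,1)$, where $\dim Q<\epsilon$.
\end{lem}

\begin{proof}
Let $k$ be large. By Proposition~\ref{prop:dense}, there is $a\in\SL_{n}(K)$, with $H\mid n$, such that $\rk(g-a\otimes1)<k^{-2}$. The invariant factors of $a$ of degree at most $k$ all divide one polynomial $f$ of degree at most $k$. As $f(g)$ is invertible, \eqref{eq:poly} gives $\dim_{K}\ker f(a)\le n/k$. So there are at most $n/k$ such factors, and at most $2n/k$ invariant factors altogether.

Changing one column for each companion block turns the rational canonical form of $a$ into the permutation matrix of an $n$-cycle. Thus there is $g_{0}\in\GL(R)$ with $\rk(g-g_{0})\le3/k$ that has a castle with a single column $(B_{0},H)$.

Let $\pi$ be the projection onto $B_{0}$ along the other levels. For $0<|i|<H$, the map $\pi g_{0}^{i}$ vanishes on $B_{0}$, so $\pi g^{i}|_{B_{0}}$ has rank at most $3H/k$. The common kernel $B$ of these maps has codimension at most $6H^{2}/k$ in $B_{0}$. Let $e$ be $\pi$ followed by a projection of $B_{0}$ onto $B$. Then $eg^{i}e=0$ for $0<|i|<H$, so the idempotents $e_{i}:=g^{i}eg^{-i}$ $(0\le i<H)$ are pairwise orthogonal. Their complement $q:=1-\sum_{i}e_{i}$ has rank at most $6H^{3}/k$, and $g(e_{H-1}+q)g^{-1}=e_{0}+q$. Take $Q:=qV$.
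\end{proof}

We now consider Laurent polynomials in a central variable $t$ with coefficients in $\End(B)$, for varying modules $B$. They act on $B[t^{\pm1}]$, and their cokernels are taken over $R[t^{\pm1}]$. Two polynomials are \emph{equivalent} if one is obtained from the other by adding or deleting identity blocks and multiplying by polynomial matrices with polynomial inverses. Equivalence preserves both the cokernel and the invertibility of the constant term.

A \emph{delay} on $B=\bigoplus_{j}B_{j}$ is a Laurent polynomial $D=\bigoplus_{j}t^{n_{j}}1_{B_{j}}$. Suppose that all $n_{j}$ are positive and $h\in\Aut(B)$. Division with remainder identifies the cokernel of $D-h$ with $\bigoplus_{j}\bigoplus_{0\le i<n_{j}}t^{i}B_{j}$, where $t^{n_{j}}b=hb$ for $b\in B_{j}$. Let $t$ act on $V$ as $g$. Then $g$ has a castle with columns isomorphic to the $(B_{j},n_{j})$ and return map $h$ if and only if $V$ is isomorphic to this cokernel.

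Fix $M\ge1$, and call a delay \emph{long} if all its exponents are at least $M$. Let $\cN$ be the smallest class of polynomials that contains the long delays and is closed under
\begin{itemize}
\item products and direct sums,
\item addition of constants, and
\item multiplication by invertible constants on either side.
\end{itemize}

\begin{lem}\label{lem:linearise}
Every $\Pi\in\cN$ is equivalent to $D-h$ for a long delay $D$ and a constant $h$. If $\Pi(0)$ is invertible, then so is $h$.
\end{lem}

\begin{proof}
We prove the first assertion for all matrices $\diag(\Pi_{1},\dots,\Pi_{r})-h$ with $\Pi_{i}\in\cN$ and $h$ constant. We use induction on the number of operations needed to build the $\Pi_{i}$. Added constants are absorbed into $h$. Invertible constant factors are removed by multiplying with their inverses. Direct sums merely refine the block structure. For products, we use Higman's trick~\cite{Higman}: the matrices
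\[
\begin{pmatrix}\Pi'\Pi''-h_{11}&-h_{12}\\-h_{21}&\Phi\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\Pi'&-h_{11}&-h_{12}\\-1&\Pi''&0\\0&-h_{21}&\Phi\end{pmatrix}
\]
are equivalent. The second assertion holds since the constant term of $D-h$ is $-h$.
\end{proof}

For a Laurent polynomial $\Phi$ and $L\in\Z$, we write $\cost(\Phi)\le L$ if $t^{L'}\Phi\in\cN$ for all integers $L'\ge L$. An \emph{elementary factor of exponent $j\in\Z$} is a Laurent polynomial $1+xt^{j}$ with $x^{2}=0$. Its inverse $1-xt^{j}$ is again elementary.

\begin{remark}\label{rem:cost}
Bounds on the cost add under products and pass to direct sums by taking the maximum. They are unaffected by invertible constant factors, and multiplication by $t^{n}$ lowers them by $n$. A delay with exponents at least $-j$ has cost at most $M+j$.

An elementary factor $1+xt^{j}$ has cost at most $2(M+|j|)$. Indeed, if $e$ is a projection onto the image of $x$, then $x=ex(1-e)$ and
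\[
t^{L_{1}+L_{2}}(1+xt^{j})=t^{L_{1}}(t^{j}e+1-e)\cdot(1+x)\cdot t^{L_{2}}(t^{-j}e+1-e).
\]
The two outer factors are long delays when $L_{1},L_{2}\ge M+|j|$.
\end{remark}

Put $N:=11M^{2}$. The next lemma replaces a linear term of small rank by a long delay.

\begin{lem}\label{lem:defect}
Let $0<\dim B\le1$ and $A\in\End(B)$ with $\rk A\le\dim B/(2N+2)$. Then
\[
1-tA=E\,(1-CD),
\]
where $C$ is constant, $D$ is a delay with exponents in $[M,N]$, and $E$ is a product of at most $3N$ elementary factors with exponents in $[0,N]$.
\end{lem}

\begin{proof}
Choose $B_{0}\subseteq B$ of dimension $\dim B/(N+1)$ that contains the image of $A$ and a complement of its kernel. Then $B_{0}$ has a complement inside $\ker A$. So $B=B_{0}\oplus B_{1}\oplus\dots\oplus B_{N}$, where all summands are copies of $B_{0}$ and $A=A_{0}\oplus0$.

By Lemma~\ref{lem:squarezero}, applied to $\End(B_{0})$, we can remove the coefficients of $t,t^{2},\dots,t^{M-1}$ in $1-tA_{0}$ one after another. Each removal is a left multiplication by $21$ elementary factors of the relevant exponent. The resulting degree is at most $1+21M(M-1)/2\le N$. This gives a product $E_{0}$ of at most $2N$ elementary factors with
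\[
E_{0}(1-tA_{0})=1-\sum\nolimits_{n=M}^{N}X_{n}t^{n}.
\]
Extend $E_{0}$ by the identity on $B':=B_{1}\oplus\dots\oplus B_{N}$. Let $X\colon B_{0}\to B'$ have entries $X_{n}$, and let $\tau\colon B'\to B_{0}$ have entries $t^{n}$, for $M\le n\le N$; all other entries are zero. On $B_{0}\oplus B'$,
\[
E_{0}(1-tA)=\begin{pmatrix}1-\tau X&0\\0&1\end{pmatrix}=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\begin{pmatrix}1&-\tau\\-X&1\end{pmatrix}\begin{pmatrix}1&0\\X&1\end{pmatrix}.
\]
The first factor on the right is a product of at most $N$ elementary factors. The last one is an invertible constant $C_{1}$. The middle one equals $C_{1}^{-1}-C_{2}D_{0}$, for a constant $C_{2}$ and a delay $D_{0}$ with exponents in $[M,N]$. Take $C:=C_{2}C_{1}$ and $D:=C_{1}^{-1}D_{0}C_{1}$.
\end{proof}

In the situation of Lemma~\ref{lem:defect}, Remark~\ref{rem:cost} shows that $E^{-1}$ and $E(t^{-1})$ have cost at most $12N^{2}$, and that $D^{-1}$ has cost at most $2N$. Substituting $t^{-1}$ for $t$ gives $1-t^{-1}A=E(t^{-1})(D-C)D^{-1}$, where $D-C\in\cN$. Hence
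\begin{equation}\label{eq:cost}
\cost(1-t^{-1}A)\le12N^{2}+2N.
\end{equation}

\begin{prop}\label{prop:tall}
Every purely transcendental $g\in\GL(R)$ has a castle all of whose heights are at least $M$.
\end{prop}

\begin{proof}
Put $n:=30N^{2}$ and $H:=5n^{2}$. By Lemma~\ref{lem:rokhlin}, $g$ has a castle with columns $(B,2H+n)$ and $(Q,1)$, where $\dim Q\le\dim B/(2N+2)$. Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be its return map. Then $V$ is the cokernel of either of the equivalent matrices
\[
\begin{pmatrix}t^{2H+n}-a&-b\\-c&t-d\end{pmatrix},\qquad
\begin{pmatrix}t^{H}&-1&0&0\\0&t^{n}&-1&0\\-a&0&t^{H}&-b\\-c&0&0&t-d\end{pmatrix}.
\]
Their constant terms are invertible. We transform the second matrix by equivalences.

\emph{Step 1: making the last column injective.} Choose an embedding $z\colon Q\to B$. Put $p:=\sum_{i<n}t^{i}d^{n-1-i}$, so that $p\,(t-d)=t^{n}-d^{n}$. Perform the following operations in turn:
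\begin{itemize}
\item subtract column $2$, multiplied on the right by $z$, from column $4$;
\item add row $4$, multiplied on the left by $zp$, to row $2$;
\item subtract column $3$, multiplied on the right by $zpc$, from column $1$.
\end{itemize}
The result is
\[
\begin{pmatrix}t^{H}&-1&0&z\\0&t^{n}&-1&-zd^{n}\\-a-t^{H}zpc&0&t^{H}&-b\\-c&0&0&t-d\end{pmatrix}
=\begin{pmatrix}\Delta-\tilde a&-\tilde b\\-\tilde c&t-d\end{pmatrix}
\]
on $\tilde B\oplus Q$, where $\tilde B:=B^{3}$. Here $\tilde a,\tilde b,\tilde c$ are constant, $\tilde b$ is injective, and
\[
\Delta=\begin{pmatrix}t^{H}&0&0\\0&t^{n}&0\\-t^{H}zpc&0&t^{H}\end{pmatrix}.
\]
On the first and third summands, $\Delta$ is $t^{H}$ times a product of $n$ elementary factors with exponents in $[0,n)$. That block has cost at most $4n^{2}-H=-n^{2}$. So $\cost(\Delta)\le M-n$.

\emph{Step 2: eliminating $Q$.} Let $\beta$ be a left inverse of $\tilde b$, and put $e:=\tilde b\beta$ and $A':=\tilde bd\beta$. Add $(t-d)\beta$ times the first block row to the second. The last column now consists only of the isomorphism $-\tilde b\colon Q\to e\tilde B$, which we use to clear the rows of $e\tilde B$ and then delete. Identifying $(1-e)\tilde B\oplus Q$ with $\tilde B$ by means of $\tilde b$, we are left with
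\[
(1-e+te-A')(\Delta-\tilde a)-\tilde b\tilde c=(1-t^{-1}A')(1-e+te)\Delta-(C_{0}+te\tilde a).
\]
Here $-C_{0}$ is the constant term, so $C_{0}$ is invertible. After multiplication by $C_{0}^{-1}$, the matrix becomes $\Theta-(1-tA)$, where
\[
\Theta:=C_{0}^{-1}(1-t^{-1}A')(1-e+te)\Delta,\qquad A:=-C_{0}^{-1}e\tilde a.
\]
Both $A$ and $A'$ have rank at most $\dim Q$, so Lemma~\ref{lem:defect} applies to them. By~\eqref{eq:cost}, $\cost(\Theta)\le12N^{2}+4N-n$.

\emph{Step 3: absorbing $A$.} Write $1-tA=E(1-CD)$ as in Lemma~\ref{lem:defect}. Then $\Theta-(1-tA)=E\,\Pi$, where
\[
\Pi:=(E^{-1}\Theta D^{-1}+C)D-1.
\]
Since $\cost(E^{-1}\Theta D^{-1})\le24N^{2}+6N-n\le0$, we have $\Pi\in\cN$. Moreover, $\Pi(0)=-1$. As $V$ is the cokernel of $\Pi$, Lemma~\ref{lem:linearise} provides the desired castle.
\end{proof}

The last step is the cutting argument from the proof of Alpern's theorem.

\begin{thm}\label{thm:castle}
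Let $g\in\GL(R)$ be purely transcendental. Let $n_{1},\dots,n_{r}$ be positive integers with greatest common divisor $1$, and let $\beta_{1},\dots,\beta_{r}>0$ satisfy $\sum_{j}n_{j}\beta_{j}=1$. Then $g$ has a castle with columns $(B_{j},n_{j})$ such that $\dim B_{j}=\beta_{j}$ for all $j$.
\end{thm}

\begin{proof}
For each $n$, the solutions $k\in\Z^{r}$ of $\sum_{j}n_{j}k_{j}=n$ form a translate of a fixed lattice of rank $r-1$. So $n(\beta_{1},\dots,\beta_{r})$ is a convex combination of solutions lying within a distance of it that does not depend on $n$. There is thus $M$ such that, for $n\ge M$, these solutions have non-negative entries.

Take a castle as in Proposition~\ref{prop:tall}. Split each column $(B,n)$ according to the weights of this convex combination. Cut the part corresponding to a solution $k$ into $k_{j}$ columns of height $n_{j}$, for $j=1,\dots,r$. The bases obtained for the index $j$ have total dimension $n\beta_{j}\dim B$. Summing over the original columns gives $\beta_{j}$, and we merge these columns.
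\end{proof}

\section{Handles}\label{sec:handles}

This section is combinatorial. We fix a cyclically reduced word $w=s_{\ell-1}\cdots s_{1}s_{0}$ that is not a proper power, where $s_{i}\in\Sigma\cup\Sigma^{-1}$ and indices are read modulo $\ell$. We also fix a letter $x$ occurring in $w$, and put $I:=\{i\in\Z/\ell\Z\mid s_{i}=x^{\pm1}\}$.

A \emph{graph} is a set with a partial injection for each letter $y\in\Sigma$, drawn with a $y$-edge from $\omega$ to $y\omega$. It is \emph{complete} if these maps are permutations, that is, if it is an $F$-set. A \emph{step} of \emph{phase} $i$ is a pair $(\omega,i)$ for which $s_{i}\omega$ is defined. It traverses an edge forwards or backwards, and its successor is $(s_{i}\omega,i+1)$, provided that this is a step. A \emph{track} is a sequence of successive steps, numbered from $0$.

Tracks never backtrack. In a finite complete graph, the steps fall into closed tracks, called \emph{circuits}, which correspond to the cycles of $w$. Each $x$-edge is traversed by exactly one step of each phase in $I$, and by no other step.

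The hypothesis on $w$ enters only through the following standard fact on overlaps.

\begin{remark}\label{rem:overlap}
Two tracks of length $\ell$ cannot follow the same path in opposite directions, since $w$ is not conjugate to $w^{-1}$. If they follow it in the same direction, then they coincide, since $w$ differs from its non-trivial cyclic rotations.
\end{remark}

A \emph{schedule} of length $m$ is a finite family of pairwise disjoint sets of integers $J_{\kappa}\subseteq[3\ell,(m-3)\ell]$ such that
\begin{itemize}
\item each $J_{\kappa}$ is a system of representatives for $I$, and
\item distinct elements of $\bigcup_{\kappa}J_{\kappa}$ differ by at least $4\ell$.
\end{itemize}
A track \emph{follows} the schedule if it consists of $m\ell$ distinct steps, starts in phase $0$, and, for each $\kappa$, its steps with numbers in $J_{\kappa}$ all traverse the same edge. We call this its $\kappa$-th \emph{marked edge}. The crucial point is that no other step of the graph traverses that edge.

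\begin{lem}\label{lem:schedule}
For every schedule, there is a finite graph $\Gamma$ without closed tracks that contains a track following the schedule.
\end{lem}

\begin{proof}
Start with a segment carrying a track $\gamma$ of length $m\ell$ that starts in phase $0$. For each $\kappa$, take a copy of the Cayley tree of $F$ with a distinguished $x$-edge. For $j\in J_{\kappa}$, the \emph{window} at $j$ is the subsegment formed by the steps $j-\ell,\dots,j+\ell$. Map it into the $\kappa$-th tree, preserving labels, so that step $j$ goes to the distinguished edge. Identify vertices and edges of windows that have the same image. The result $\Gamma$ consists of finite trees, joined by arcs of length at least $\ell$, together with two dangling arcs at the ends of $\gamma$.

All vertices of a window lie within distance $\ell$ of the distinguished edge, with equality only at its endpoints. If an endpoint lay in a second window, the two windows would share $\ell+1$ consecutive edges, including the distinguished one. They cross that edge in different phases, so this contradicts Remark~\ref{rem:overlap}. Thus each endpoint meets only its two original edges, and $\Gamma$ is a graph in our sense.

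A closed track cannot stay in a tree or enter a dangling arc, so it traverses one of the joining arcs. By Remark~\ref{rem:overlap}, it shares a step with $\gamma$. It must then continue along $\gamma$ up to its dead end, which is impossible. In particular, the steps of $\gamma$ are distinct.
\end{proof}

Fix a schedule $J_{1},\dots,J_{14}$, of length $m$ say, with the following two properties. The elements of $J_{2i-1}$ and $J_{2i}$ alternate, and they all precede those of $J_{2i+1}\cup J_{2i+2}$. A track following this schedule is called a \emph{handle}.

For each $j\in J_{\kappa}$ with $s_{j}=x^{\pm1}$, write down the letter $a_{\kappa}^{\pm1}$, from right to left as $j$ increases. This gives a word
\begin{equation}\label{eq:u}
u=v_{7}(a_{13},a_{14})\cdots v_{1}(a_{1},a_{2}).
\end{equation}
Each $v_{i}$ is non-trivial, since its two letters alternate.

\begin{prop}\label{prop:handles}
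There are a finite $F$-set $\Omega$ and a subset $P\subseteq\Omega$ with the following properties.
\begin{enumerate}
\item A handle starts at every $p\in P$, and no two of these handles have a step in common.
\item Every cycle of $w$ meets $P$.
\item The return times $n_{p}:=\min\{n\ge1\mid w^{n}p\in P\}$ $(p\in P)$ have greatest common divisor $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Form a longer schedule from $|I|+3$ consecutive translates of the handle schedule by multiples of $\ell$, together with one further set $J_{0}$. The first three translates start at times $0$, $m\ell$ and $(2m+1)\ell$. Each of the $|I|$ subsequent gaps between translates contains exactly one element of $J_{0}$. Apply Lemma~\ref{lem:schedule} to obtain $\Gamma$, and call the marked edge belonging to $J_{0}$ the \emph{socket}. Every step through the socket is preceded by a handle and followed by a handle, with no other step through the socket in between.

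\emph{Step 1: a complete graph with at least as many copies of $\Gamma$ as circuits.} We use the usual completion of finite graphs (cf.~\cite{Stallings}). Attach trees to $\Gamma$ so that all vertices at distance less than $\ell$ from $\Gamma$ have all their edges, and stop at distance $\ell$. Call the result $\Gamma^{+}$. Extend its partial injections to permutations of its vertex set. The \emph{new} edges added in this way join vertices at distance $\ell$ from $\Gamma$.

Since $\Gamma^{+}$ has no closed tracks, every circuit traverses new edges. We claim that the new edges it traverses form a cyclically reduced word in the free group on the new edges. Otherwise, a non-empty track in $\Gamma^{+}$ would start and end at the same vertex at distance $\ell$ from $\Gamma$. It would descend to $\Gamma$ and later return along the same path of length $\ell$, contrary to Remark~\ref{rem:overlap}.

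Let $r$ be the number of circuits. By residual finiteness, the free group on the new edges has a finite quotient $G$ in which each of these $r$ words has order at least $r$. Pass to the $|G|$-sheeted cover defined by this labelling, where the edges of $\Gamma^{+}$ have trivial labels. It contains $|G|$ disjoint copies of $\Gamma^{+}$ and has at most $r\cdot|G|/r=|G|$ circuits.

\emph{Step 2: leading every circuit through a handle.} After traversing a new edge, a circuit makes $\ell$ steps outside the copies of $\Gamma$. So it traverses an $x$-edge outside these copies. Choose such an edge for each circuit, and assign distinct sockets to the distinct chosen edges. If $\eta\to\eta'$ is a chosen edge and $\omega\to\omega'$ is its socket, replace these two edges by $\omega\to\eta'$ and $\eta\to\omega'$. Let $\Omega$ be the resulting complete graph.

The handles use neither sockets nor chosen edges, so they are unaffected. Let $P$ be the set of their starting vertices. Then (1) holds. The first two handles in any copy of $\Gamma$ have return times $m$ and $m+1$, which gives (3).

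A circuit of $\Omega$ that avoided all replacement edges would be an old circuit avoiding all chosen edges, and there is none. A step through a replacement edge either leaves the tail or head of a former socket or arrives there, in the same phase as a former step through that socket. It is therefore preceded or followed by a handle. This proves (2).
\end{proof}

\section{Surjectivity}\label{sec:surjectivity}

We now combine castles and handles.

\begin{prop}\label{prop:transcendental}
If $w\in F$ is not a proper power, then $w(\GL(R))$ contains every purely transcendental unit.
\end{prop}

\begin{proof}
We may assume that $w$ is cyclically reduced. Take $\Omega$, $P$ and $(n_{p})$ from Proposition~\ref{prop:handles}. Then $n_{p}\ge m$ for all $p$, and $\sum_{p}n_{p}=|\Omega|$. Write $V=\bigoplus_{\omega\in\Omega}Y_{\omega}$, where each $Y_{\omega}$ is a copy of one module $Y$. For $S\subseteq\Omega$, put $Y^{S}:=\bigoplus_{\omega\in S}Y_{\omega}$. The letters of $\Sigma$ act on $V$ by permuting the summands.

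Given $\alpha_{1},\dots,\alpha_{14}\in\Aut(Y^{P})$, we alter the action of $x$ as follows. For each $\kappa$, the $\kappa$-th marked edges of the handles are indexed by $P$. So the sum of the modules at their tails and the sum of the modules at their heads are both copies of $Y^{P}$. Let $x$ map the first sum to the second by $\alpha_{\kappa}$, instead of by the identity. All marked edges are distinct, so this defines a unit. Let $g_{\alpha}\in w(\GL(R))$ be the value of $w$ at the altered generators.

Only steps of handles traverse marked edges. This has two consequences.
\begin{itemize}
\item If $\omega\notin\bigcup_{0\le j<m}w^{j}P$, then $g_{\alpha}$ maps $Y_{\omega}$ identically onto $Y_{w\omega}$.
\item For $0\le j\le m$, the map $g_{\alpha}^{j}$ carries $Y^{P}$ onto $Y^{w^{j}P}$. For $j=m$, it does so by $u(\alpha_{1},\dots,\alpha_{14})$, where $w^{m}P$ is indexed by $P$.
\end{itemize}
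For $p\in P$, put $p':=w^{n_{p}}p$. The module $Y_{w^{m}p}$ is carried identically to $Y_{p'}$ by $g_{\alpha}^{n_{p}-m}$, and then passes through the handles during the next $m$ applications of $g_{\alpha}$. Hence the pairs $(Y_{w^{m}p},n_{p})$ form a castle for $g_{\alpha}$. Its return map is
\[
u(\alpha_{1},\dots,\alpha_{14})\,\pi\in\Aut(Y^{P}),
\]
where $\pi$ permutes the summands according to $p\mapsto p'$.

Let $g$ be purely transcendental. By Theorem~\ref{thm:castle}, it has a castle with heights $n_{p}$ $(p\in P)$ whose bases all have dimension $1/|\Omega|$. Identify these bases with $Y$, and let $h\in\Aut(Y^{P})$ be the return map. By~\eqref{eq:u} and Corollary~\ref{cor:seven}, applied to $\End(Y^{P})$, we can choose the $\alpha_{\kappa}$ so that $u(\alpha_{1},\dots,\alpha_{14})=h\pi^{-1}$. Then $g$ is conjugate to $g_{\alpha}$, and word images are invariant under conjugation.
\end{proof}

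\begin{thm}\label{thm:main}
If $w\in F$ is not a proper power, then $w(\GL(R))=\GL(R)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:decomposition}, every unit is the direct sum of a locally algebraic unit and a purely transcendental one, in complementary corners. Both are values of $w$, by Propositions~\ref{prop:algebraic} and~\ref{prop:transcendental}.
\end{proof}

For measure-preserving transformations, known results take the place of Theorems~\ref{thm:seven} and~\ref{thm:castle}.

\begin{thm}\label{thm:full}
Let $G$ be as in Theorem~\ref{thm:C}. Then $w(G)=G$ if and only if $w$ is not a proper power.
\end{thm}

\begin{proof}
Suppose that $w$ is not a proper power. Every element of $\Aut(X,\mu)$ lies in an ergodic full group, so we may assume that $G$ is such a group. It is complete in the uniform metric. Any two sets of equal measure are matched by an element of $G$, and the elements supported on a given non-null set again form an ergodic full group.

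First let $g\in G$ be periodic, that is, let almost all its orbits be finite. On the set where the period is $n$, choose a fundamental domain and halve it repeatedly. As in Proposition~\ref{prop:algebraic}, this gives a $1$-Lipschitz homomorphism from $\cW_{0}$ taking $\zeta$ to the restriction of $g$. By Lemma~\ref{lem:central}, $g$ is a value of every non-trivial word. Every element of a full group is a product of at most three involutions in that group (\cite{Ryz93}, see also~\cite[\S382]{Fremlin}). So Corollary~\ref{cor:seven} holds for ergodic full groups.

Now let $g$ be aperiodic. Alpern's theorem~\cite{Alpern} is the statement of Theorem~\ref{thm:castle} for $g$, with measurable sets, disjoint unions and measure in place of submodules, direct sums and dimension. With these replacements, the proof of Proposition~\ref{prop:transcendental} shows that $g\in w(G)$. All identifications of sets are made by elements of $G$, so the altered generators and the conjugating map lie in $G$. A general element splits into a periodic and an aperiodic part.

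Conversely, let $p$ be a prime. By Dye's theorem, $G$ contains a conjugate $T$ of the $p$-adic odometer. It is ergodic and has an eigenfunction $f$ with eigenvalue $e^{2\pi i/p}$, so $f^{p}$ is constant. If $S^{p}=T$, then $f\circ S=\lambda f$ with $\lambda^{p}=e^{2\pi i/p}$, because the eigenvalues of $T$ are simple. But the constancy of $f^{p}$ forces $\lambda^{p}=1$. So $T$ is not a $p$-th power, and no proper power is surjective on $G$.
\end{proof}

\section{Proper powers}\label{sec:powers}

It remains to show that no proper power is surjective on the unit group of $R:=\M_{\infty}(\C)$. Let $g_{n}\in\M_{2^{n}}(\C)$ be the permutation matrix of addition of $1$ modulo $2^{n}$. As $g_{n+1}$ and $\diag(g_{n},g_{n})$ differ in two columns, the $g_{n}$ converge to some $g\in\GL(R)$. For a non-zero polynomial $p$, the kernel of $p(g_{n})$ has complex dimension at most $\deg p$. So $g$ is purely transcendental, and it generates a rational function field $\C(g)\subseteq R$.

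\begin{thm}\label{thm:roots}
For every $k\ge2$, the unit $g$ is not a $k$-th power in $\M_{\infty}(\C)$.
\end{thm}

\begin{proof}
Suppose that $h^{k}=g$, and let $0<\epsilon<1/(31k)$. Choose $N=2^{n}$ and $a\in\M_{N}(\C)$ with $\rk(h-a)<\epsilon$. Put $T:=g^{N}$.

The element $T$ commutes with $\M_{N}(\C)$, and $g$ is the companion matrix of $t^{N}-T$ in $\M_{N}(\C(T))\subseteq R$. This follows by passing to the limit from the corresponding identities for $g_{m}$ $(m\ge n)$. On $\M_{N}(\C(T))$, we have $\rk=\rank/N$. Since $h$ commutes with $\C(g)=\C(T)[g]$,
\[
\rank(af-fa)\le r:=2\epsilon N\qquad(f\in\C(g)).
\]

Extend scalars to $\C(\tau)$, where $\tau^{N}=T$. Conjugate by the Vandermonde matrix $((\xi\tau)^{i})$, where $\xi$ runs through the $N$-th roots of unity and $0\le i<N$. Then $f(g)$ becomes $\diag(f(\xi\tau))_{\xi}$. These matrices are Zariski dense in the diagonal algebra, so $\rank(af-fa)\le r$ for every diagonal matrix $f$. Taking $f$ idempotent shows that every submatrix of $a$ with disjoint sets of rows and columns has rank at most $r$.

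Choose an invertible submatrix $a_{IJ}$ with $I\cap J=\emptyset$ of maximal size $s\le r$, allowing $s=0$. By maximality, $a_{\xi\eta}=a_{\xi J}a_{IJ}^{-1}a_{I\eta}$ for distinct $\xi,\eta\notin I\cup J$. So, after subtraction of a matrix of rank at most $s$, the matrix $a$ is diagonal outside $2s$ rows and $2s$ columns. Thus there are rational functions $f_{\xi}$ with
\[
\rank\bigl(a-\diag(f_{\xi}(\xi\tau))_{\xi}\bigr)\le5r.
\]

Let $\lambda^{N}=1$. The substitution $(b_{\xi\eta}(\tau))\mapsto(b_{\lambda\xi,\lambda\eta}(\lambda^{-1}\tau))$ preserves ranks and fixes every matrix coming from $\M_{N}(\C(T))$. Hence $\diag(f_{\lambda\xi}(\xi\tau))_{\xi}$ is also within rank $5r$ of $a$. It follows that $f_{\lambda\xi}=f_{\xi}$ for all but at most $10r$ values of $\xi$. Averaging over $\lambda$, we find one rational function $f$ that equals $f_{\xi}$ for all but at most $10r$ values of $\xi$.

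Therefore $\rank(a-f(g))\le15r$, and so $\rk(h-f(g))\le31\epsilon$. By~\eqref{eq:poly}, $\rk(g-f(g)^{k})\le31k\epsilon<1$. Since non-zero elements of $\C(g)$ have rank $1$, we conclude that $f(g)^{k}=g$. This is impossible in a rational function field.
\end{proof}

\end{document}
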